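# The calmed Kuramoto–Sivashinsky equation by one Picard iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enlow, Larios and Wu proved that the calmed two-dimensional Kuramoto–Sivashinsky equation is globally well posed in $L^2$, and that its solutions converge at an algebraic rate to those of the original equation. We give a short proof that treats the vector and scalar forms together. Once the free evolution is subtracted, Picard's iteration converges in $H^2$ on the whole time interval. This gives existence and regularity at once. One Grönwall estimate then gives uniqueness, continuous dependence and the rate.

## 1. The theorems

Let $\mathbb T^2=\mathbb R^2/(L\mathbb Z)^2$ and $A=\Delta^2+\Delta$. For a 1-Lipschitz map $\eta:\mathbb R^2\to\mathbb R^2$, consider

$$\partial_tu+Au+N_\eta(u)=0,\qquad u(0)=u_0, \tag{$E_\eta$}$$

in either of two forms:

$$N_\eta(u)=(\eta(u)\cdot\nabla)u\quad\text{(vector)},\qquad N_\eta(u)=\tfrac12\,\eta(\nabla u)\cdot\nabla u\quad\text{(scalar)}.$$

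The choice $\eta=\mathrm{id}$ gives the Kuramoto–Sivashinsky equation (KSE). A bounded 1-Lipschitz $\eta$ is called a *calming function*.

Write $\|\cdot\|$ for the $L^2$ norm. Let $\hat v_k$, $k\in\frac{2\pi}{L}\mathbb Z^2$, be the coefficients of $v$ in the orthonormal Fourier basis, and put

$$\omega_k=(1+|k|^4)^{1/2},\qquad \|v\|_{H^m}^2=\sum_k\omega_k^m|\hat v_k|^2 .$$

Let $X^m_t=C([0,t];H^m)\cap L^2(0,t;H^{m+2})$, with

$$\|v\|_{X^m_t}^2=\sup_{[0,t]}\|v\|_{H^m}^2+\int_0^t\|v\|_{H^{m+2}}^2\,ds,\qquad X_t:=X_t^0 .$$

Fix any $T>0$. Constants $C$ depend only on $L$ and $T$.

A *solution* is a function $u\in X_T$ with $u(0)=u_0$ that satisfies the equation in distributions. The weak solutions of [1] must also have $\partial_tu\in L^2(0,T;H^{-2})$. For a calming function this follows from the equation, since $N_\eta(u)\in L^2(0,T;L^2)$.

**Theorem 1 (well-posedness and regularity).** *Let $\eta$ be a calming function with $|\eta|\le M$, and let $u_0\in L^2$. In either form, $(E_\eta)$ has a unique solution on $[0,T]$. It satisfies $\|u\|_{X_T}\le Q\|u_0\|$ with $Q=Q(L,T,M)$. The map $u_0\mapsto u$ is Lipschitz from bounded subsets of $L^2$ to $X_T$. Moreover,*

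$$u-e^{-tA}u_0\in X^2_T .$$

*In particular, if $u_0\in H^m$ with $0\le m\le2$, then $u\in X^m_T$.*

**Theorem 2 (convergence).** *Let $u$ solve the KSE on $[0,T]$, and put $U=\|u\|_{X_T}$. Let $\eta^\epsilon$ be calming functions with*

$$|\eta^\epsilon(p)-p|\le C_0\,\epsilon^\alpha|p|^\beta\qquad(p\in\mathbb R^2), \tag{1}$$

*where $C_0,\alpha>0$. Assume $0\le\beta\le3$ in the vector form and $0\le\beta\le\frac32$ in the scalar form. Let $u^\epsilon$ solve $(E_{\eta^\epsilon})$ with datum $u(0)$. The following hold with $K=CC_0e^{CU^2}$ and $\epsilon_0=K^{-1/\alpha}$.*

*(a) For every $\epsilon>0$,*

$$\min\{1,\|u^\epsilon-u\|_{X_T}\}\le K\epsilon^\alpha .$$

*In particular, $\|u^\epsilon-u\|_{X_T}\le K\epsilon^\alpha$ for $\epsilon<\epsilon_0$.*

*(b) If $|\eta^\epsilon|\le M$ for all $\epsilon\ge\epsilon_0$, then $\|u^\epsilon-u\|_{X_T}\le (1+U+QU)K\epsilon^\alpha$ for every $\epsilon>0$.*

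The hypothesis of (b) holds for every family $\eta^\epsilon(p)=\epsilon^{-1}\eta^1(\epsilon p)$. This includes the three examples of [1]:

$$\frac{p}{1+\epsilon|p|},\qquad \frac{p}{1+\epsilon^2|p|^2},\qquad \frac1\epsilon\arctan(\epsilon p).$$

## 2. Earlier work and what is new

Global well-posedness, regularity for $m=1,2$ in the vector form, and the convergence rate are due to Enlow, Larios and Wu [1]. I know of no other proof of them. Later papers on calmed equations [2, 3, 4] also construct solutions by Galerkin approximation.

For the KSE itself, Ambrose–Mazzucato [5] and Feng–Mazzucato [6] construct local solutions with $L^2$ data by contraction. The route in [6] uses time-weighted norms, a continuation principle, and a separate proof that mild solutions are weak solutions. Abstract variational theories such as [7] treat related equations, but place the work in a general theorem. Large-data global existence for the two-dimensional KSE remains open [8, 9].

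**The new contribution is the proof.** Calming puts the nonlinearity in $L^2_tL^2_x$. So even for $L^2$ data, all Picard iterates stay within a fixed $H^2$ distance of the free evolution. Along them, $N_\eta:H^2\to L^2$ has a common Lipschitz constant that is square integrable in time. The textbook argument for ordinary differential equations then works on all of $[0,T]$.

| Step | In [1] | Here |
|---|---|---|
| Existence | Galerkin systems, continuation, time-derivative bounds, Banach–Alaoglu, Aubin–Lions, a six-term limit, recovery of the datum | One globally convergent iteration |
| Regularity | Two further energy estimates, done formally | Read off from the construction |
| Uniqueness and convergence | Lions–Magenes lemma, separate term-by-term estimates, an abstract bootstrap lemma | One stability estimate and the intermediate value theorem |
| Scalar form | A second set of estimates | The same proof |

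The only Sobolev inequality needed for Theorem 1 is $H^1\subset L^4$. As by-products, the proof gives the smoothing $u-e^{-tA}u_0\in X_T^2$ and shows that Theorem 1 holds on $\mathbb T^d$ for $d\le4$.

The individual devices are classical. The factorial bound is that of Picard and Lindelöf. Subtracting a rough linear evolution is familiar from, for example, [10]. Comparing solutions through a residual appears, for example, in [11]. Our use of the intermediate value theorem is a short form of the usual continuity argument. The residual bound in Lemma 6 is essentially the one in [1], and is proved again here.

**Scope.** Theorems 1 and 2 contain all the well-posedness, regularity and convergence results proved in [1]. In two places the wording of [1] goes beyond its proofs. These comments refer to the arXiv version.

- The scalar rate is stated for $\beta\le3$ but proved for $\beta\le\frac32$. Proposition 7 shows that the statement is false for $\beta=3$, and that the whole range holds for $H^1$ data.
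- The rate is stated for every $\epsilon>0$ but proved for small $\epsilon$. For large $\epsilon$ I prove (a) and (b). I do not prove (b) without its uniform bound. Proposition 8 shows that the unrestricted statement would give large-data global existence for the uncalmed equation.

Sections 3 and 4 contain the complete proofs of both theorems and do not depend on those propositions.

## 3. A linear and a nonlinear estimate

Write $Df(t)=\int_0^te^{-(t-s)A}f(s)\,ds$. Both $e^{-tA}$ and $D$ are defined on each Fourier mode separately.

**Lemma 3.** *Let $0\le t\le T$. For $v_0\in H^m$ and $f\in L^2(0,T;L^2)$, we have $e^{-tA}v_0\in X_T^m$ and $Df\in X^2_T$, with*

$$\|e^{-tA}v_0\|_{X^m_T}\le C\|v_0\|_{H^m},\qquad \|Df\|_{X^2_t}^2\le C\int_0^t\|f\|^2\,ds. \tag{2}$$

*If $v\in X_T$ and $\partial_tv+Av=f\in L^1(0,T;L^2)$, then*

$$\|v\|_{X_t}^2\le C\Big(\|v(0)\|^2+\int_0^t\|f\|\,\|v\|\,ds\Big). \tag{3}$$

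*Proof.* The equation $\partial_tv+Av=f$ says that each $\hat v_k$ is absolutely continuous and

$$\hat v_k'+(|k|^4-|k|^2)\hat v_k=\hat f_k.$$

Since $2(|k|^4-|k|^2)\ge\omega_k^2-2$,

$$\big(e^{-2s}|\hat v_k|^2\big)'+e^{-2s}\omega_k^2|\hat v_k|^2\le2|\hat f_k||\hat v_k| .$$

Integration gives

$$E_k:=\sup_{[0,t]}|\hat v_k|^2+\omega_k^2\int_0^t|\hat v_k|^2\,ds\le C\Big(|\hat v_k(0)|^2+\int_0^t|\hat f_k||\hat v_k|\,ds\Big). \tag{4}$$

By definition, $\|v\|^2_{X^m_t}\le\sum_k\omega_k^mE_k$. Applied to tails, this also shows that the Fourier series converges in $X^m_t$ whenever the sum is finite.

Summing (4) and using Cauchy–Schwarz gives (3). Taking $f=0$ gives the first bound in (2). If $v(0)=0$, then (4) gives $E_k\le C\|\hat f_k\|_{L^2(0,t)}\,\omega_k^{-1}E_k^{1/2}$. Hence $\omega_k^2E_k\le C\|\hat f_k\|_{L^2(0,t)}^2$, which sums to the second bound in (2). ∎

**Lemma 4.** *Let $\eta$ be 1-Lipschitz and $u,v\in H^2$. In either form,*

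$$\|N_\eta(u)-N_\eta(v)\|\le C\big(|\eta(0)|+\|u\|_{H^2}+\|v\|_{H^2}\big)\|u-v\|_{H^2}. \tag{5}$$

*If also $|\eta|\le M$, then*

$$\|N_\eta(u)\|\le M\|u\|_{H^2}. \tag{6}$$

*Proof.* Put $[u]=|u|+|\nabla u|$. Pointwise,

$$|N_\eta(u)-N_\eta(v)|\le[u-v]\,[u]+\big(|\eta(0)|+[v]\big)[u-v].$$

Since $H^1\subset L^4$, we have $\|[u]\|_{L^4}\le C\|u\|_{H^2}$, so Hölder's inequality gives (5). The bound $|N_\eta(u)|\le M|\nabla u|$ gives (6). ∎

Since $N_\eta(0)=0$, (5) shows that $N_\eta$ maps $X_T$ continuously into $L^1(0,T;L^2)$, even if $\eta$ is unbounded.

## 4. Proofs of the theorems

### Existence and regularity

Let $h=e^{-tA}u_0$, and define

$$z_0=0,\qquad z_{n+1}=-DN_\eta(h+z_n).$$

By (2) and (6), every $z_n$ lies in $X^2_T$. With $B=CM^2$, the same estimates give

$$\|z_{n+1}\|_{X^2_t}^2\le B\Big(\|u_0\|^2+\int_0^t\|z_n\|^2_{X^2_s}\,ds\Big).$$

By induction,

$$\|z_n\|^2_{X^2_t}\le B\|u_0\|^2e^{Bt}\le B\|u_0\|^2e^{BT}=:R^2 .$$

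Thus $\|h(s)+z_n(s)\|_{H^2}\le\|h(s)\|_{H^2}+R$ for all $n$.

Put $d_n(t)=\|z_{n+1}-z_n\|_{X^2_t}^2$. By (2) and (5), for $n\ge1$,

$$d_n(t)\le\int_0^tG(s)\,d_{n-1}(s)\,ds,\qquad G:=C\big(M+R+\|h\|_{H^2}\big)^2 .$$

The function $G$ does not depend on $n$, and it is integrable because $h\in X_T$. Since $d_0\le R^2$, induction gives

$$d_n(t)\le\frac{R^2}{n!}\Big(\int_0^tG\,ds\Big)^n .$$

Therefore $\sum_nd_n(T)^{1/2}<\infty$, and $z_n$ converges in $X^2_T$ to some $z$ with $\|z\|_{X^2_T}\le R$. By (5), $N_\eta(h+z_n)\to N_\eta(h+z)$ in $L^2(0,T;L^2)$. Hence $z=-DN_\eta(h+z)$, and $u=h+z$ solves $(E_\eta)$.

This solution satisfies $\|u\|_{X_T}\le Q\|u_0\|$ with $Q=C+(Be^{BT})^{1/2}$. If $u_0\in H^m$ with $0\le m\le2$, then $h\in X^m_T$ by (2), and $z\in X^2_T\subset X^m_T$. So $u\in X^m_T$.

### Uniqueness and continuous dependence

**Lemma 5.** *Let $\eta$ be 1-Lipschitz and $u,v\in X_T$. Suppose that*

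$$r:=\big(\partial_tu+Au+N_\eta(u)\big)-\big(\partial_tv+Av+N_\eta(v)\big)\in L^1(0,T;L^2).$$

*Put $\rho=\|u(0)-v(0)\|+\int_0^T\|r\|\,ds$. Then, for $0\le t\le T$,*

$$\|u-v\|_{X_t}\le C\rho\,\exp\!\Big(C\big(|\eta(0)|^2+\|u\|_{X_t}^2+\|v\|_{X_t}^2\big)\Big).$$

*Proof.* Put $w=u-v$, $y(t)=\|w\|_{X_t}$ and $g=|\eta(0)|+\|u\|_{H^2}+\|v\|_{H^2}$. By (3), (5) and Cauchy–Schwarz,

$$\begin{aligned}
y(t)^2&\le C\Big(\|w(0)\|^2+\int_0^t\|r\|\|w\|\,ds+\int_0^tg\,\|w\|\,\|w\|_{H^2}\,ds\Big)\\
&\le C\,y(t)\Big(\rho+\Big(\int_0^tg^2y^2\,ds\Big)^{1/2}\Big).
\end{aligned}$$

So $y(t)^2\le C\rho^2+C\int_0^tg^2y^2\,ds$. Grönwall's inequality gives $y(t)^2\le C\rho^2\exp\big(C\int_0^tg^2\,ds\big)$, which implies the claim. ∎

Taking $r=0$ gives uniqueness. Together with $\|u\|_{X_T}\le Q\|u_0\|$, it gives Lipschitz dependence on bounded sets of data. This proves Theorem 1. ∎

### Convergence

We use three textbook inequalities on $\mathbb T^2$:

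$$\|\nabla v\|^2\le\|v\|\|v\|_{H^2},\qquad \|v\|_{L^\infty}^2\le C\|v\|\|v\|_{H^2},\qquad \|\nabla v\|_{L^5}\le C\|v\|^{1/5}\|v\|_{H^2}^{4/5}.$$

The first is Cauchy–Schwarz and the second is Agmon's inequality. The third follows from $H^{3/5}\subset L^5$ by interpolation.

**Lemma 6.** *Let $\eta,\zeta$ be 1-Lipschitz with $|\eta(p)-\zeta(p)|\le\delta|p|^\beta$, where $\beta$ is as in Theorem 2. For every $v\in X_T$,*

$$\int_0^T\|N_\eta(v)-N_\zeta(v)\|\,ds\le C\delta\big(1+\|v\|_{X_T}^4\big).$$

*Proof.* In the vector form $\beta\le3$, and the integrand is at most

$$\delta\|v\|_{L^\infty}^\beta\|\nabla v\|\le C\delta\big(\|v\|\|v\|_{H^2}\big)^{(\beta+1)/2}\le C\delta\big(1+\|v\|^2\|v\|_{H^2}^2\big).$$

In the scalar form $\beta\le\frac32$, and the integrand is at most

$$\delta\big\||\nabla v|^{\beta+1}\big\|\le C\delta\big(1+\|\nabla v\|_{L^5}^{5/2}\big)\le C\delta\big(1+\|v\|^{1/2}\|v\|_{H^2}^2\big).$$

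Integrate in time. ∎

**Proof of Theorem 2.** Since $\eta^\epsilon$ is bounded, letting $|p|\to\infty$ in (1) shows that $\beta\ge1$, as noted in [2]. Hence $\eta^\epsilon(0)=0$.

The function $u$ solves $(E_{\eta^\epsilon})$ up to the residual $r=N_{\eta^\epsilon}(u)-N_{\mathrm{id}}(u)$. By Lemma 6,

$$\int_0^T\|r\|\,ds\le CC_0\epsilon^\alpha(1+U^4).$$

The function $y(t)=\|u^\epsilon-u\|_{X_t}$ is continuous and $y(0)=0$. So there is $t\in[0,T]$ with $y(t)=\min\{1,y(T)\}$. For this $t$ we have $\|u^\epsilon\|_{X_t}\le U+1$, and Lemma 5 gives

$$\min\{1,y(T)\}=y(t)\le CC_0\epsilon^\alpha(1+U^4)\,e^{C(U+1)^2}\le K\epsilon^\alpha .$$

This proves (a).

For (b), only $\epsilon\ge\epsilon_0$ remains. Then $K\epsilon^\alpha\ge1$, and Theorem 1 gives

$$y(T)\le U+QU\le(U+QU)K\epsilon^\alpha.\qquad ∎$$

## 5. The ranges of $\beta$ and $\epsilon$

This section justifies the two comments on scope in Section 2.

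**Proposition 7.** *Consider the scalar form.*

*(a) If $u_0\in H^1$, then Theorem 2 holds for all $\beta\le3$, with $K$ depending also on $\|\nabla u_0\|$.*

*(b) Let $\eta^\epsilon(p)=p/(1+\epsilon^2|p|^2)$, which satisfies (1) with $\alpha=2$ and $\beta=3$. Let*

$$u_0=\sum_{k\ne0}|k|^{-5/4}\cos(k\cdot x)\in L^2 .$$

*If $u$ solves the KSE on $[0,T]$ with this datum, then $\|u^\epsilon-u\|_{X_T}$ is not $O(\epsilon^2)$ as $\epsilon\to0$.*

The solution in (b) exists: for every $L^2$ datum, the scalar KSE has a solution in $X_T$ for some $T>0$ [6, Section 2].

*Proof.* (a) Apply Lemma 5, with $\eta=\mathrm{id}$, to $u$ and its spatial translate by $a$:

$$\|u(\cdot+a)-u\|_{X_T}\le Ce^{CU^2}|a|\,\|\nabla u_0\| .$$

Dividing by $|a|$ and letting $a\to0$ along each axis bounds $\nabla u$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^2)$. By Agmon's inequality, $\nabla u\in L^4(0,T;L^\infty)$. So the residual, which satisfies $\|r\|\le C_0\epsilon^\alpha\|\nabla u\|_{L^\infty}^\beta\|\nabla u\|$, has time integral $O(\epsilon^\alpha)$. The rest of the proof of Theorem 2 is unchanged.

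(b) Suppose that $\|u^\epsilon-u\|_{X_T}=O(\epsilon^2)$. Integrating both equations over $\Omega=(0,T)\times\mathbb T^2$ gives

$$\iint_\Omega\big(N_{\mathrm{id}}(u)-N_{\eta^\epsilon}(u^\epsilon)\big)=\int_{\mathbb T^2}(u^\epsilon-u)(T)=O(\epsilon^2).$$

By (5), replacing $N_{\eta^\epsilon}(u^\epsilon)$ by $N_{\eta^\epsilon}(u)$ changes the left side by $O(\epsilon^2)$. Hence

$$\iint_\Omega\frac{|\nabla u|^4}{1+\epsilon^2|\nabla u|^2}=O(1).$$

By monotone convergence, $\nabla u\in L^4(\Omega)$. Then $DN_{\mathrm{id}}(u)\in X^2_T$ by (2). Therefore $h=e^{-tA}u_0=u+DN_{\mathrm{id}}(u)$ also has $\nabla h\in L^4(\Omega)$.

On the other hand, put $\ell=t^{1/4}$ and $x=(\ell,0)$. For small $t$ and some $c>0$,

$$h(t,0)-h(t,x)=\sum_{k\ne0}|k|^{-5/4}e^{-t(|k|^4-|k|^2)}\big(1-\cos(\ell k_1)\big)\ge c\,\ell^{-3/4}.$$

Indeed, all terms are nonnegative. The number of terms with $\ell k\in[1,2]^2$ is comparable to $\ell^{-2}$, and each of these is comparable to $\ell^{5/4}$.

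By Morrey's inequality, the left side is at most $C\ell^{1/2}\|\nabla h(t)\|_{L^4}$. So $\|\nabla h(t)\|_{L^4}^4\ge c'\,t^{-5/4}$ with $c'>0$. This is not integrable at $0$, a contradiction. ∎

**Proposition 8.** *Consider the vector form, and fix $\alpha>0$ and $1\le\beta\le3$. Suppose that $\|u^\epsilon-u\|_{X_T}\le K\epsilon^\alpha$ held for every KSE solution, every $\epsilon>0$ and all calming functions satisfying (1), with $K$ independent of $\epsilon$ and of the calming function.*

*Let $\zeta$ be any 1-Lipschitz map, possibly unbounded, with $|\zeta(p)-p|\le c|p|^\beta$. Then $(E_\zeta)$ would have a solution on every interval $[0,T]$, for every smooth periodic datum $u_0=(a(x_1),b(x_2))$.*

*Proof.* For this datum the KSE splits into two one-dimensional equations, which have global smooth solutions [12, 13]. So $u$ exists on every $[0,T]$.

Let $\pi_n$ be the nearest-point projection onto the disc $\{|p|\le n\}$, where $n\ge1$. The calming function $\eta_n=\pi_n\circ\zeta$ satisfies

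$$|\eta_n(p)-\zeta(p)|\le(|p|-n)_+\le\min\{|p|^\beta,\ |p|^2/n\}.$$

It therefore satisfies (1) with $C_0=c+1$ and $\epsilon=1+1/n$. The supposed estimate makes the solutions $v_n$ of $(E_{\eta_n})$ bounded in $X_T$.

By Lemma 6 with exponent $2$, each $v_n$ solves $(E_\zeta)$ up to a residual of size $O(1/n)$ in $L^1(0,T;L^2)$. By Lemma 5 the sequence is Cauchy in $X_T$. By (5) its limit solves $(E_\zeta)$. ∎

For example, take $\beta=1$ and $\zeta=\sigma$, where $\sigma(p_1,p_2)=(p_2,p_1)$. If $v$ solves $(E_\sigma)$, then $\sigma v$ solves the KSE with datum $(b(x_2),a(x_1))$. These data are arbitrarily large, and the equation no longer splits. To my knowledge, global existence for them is open.

For $\beta>1$, take $\zeta=\mathrm{id}$ on $\{|p|\le\frac14\}$ and $\zeta=\sigma/2$ on $\{|p|\ge1\}$, extended by Kirszbraun's theorem. The conclusion is then large-data global existence for an equation that agrees with the KSE wherever the solution has size at least $\frac12$.
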